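\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Lf}{\mathsf{L}}

\title{A Short Proof of the Non-Existence of Stable Mechanisms\\ under Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arnosti, Immorlica and Lucier showed that no two-sided matching mechanism is safe from side contracts when preferences are uncertain. Some coalition can block it if agents know only their own preferences, and some pair can block it if they do not know even those.

We derive both results from one table. Six agents sit in a circle, the only uncertainty is which of their two neighbors each likes best, and the priors are supported on rotations of a single pattern. The table also gives interim non-existence at the uniform prior, and at many others.
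\end{abstract}

\section{Introduction}

Many labor markets assign graduates to employers through a clearing house, and many have seen participants sign contracts before the clearing house meets \citep{roth-xing}. Choosing a stable matching removes the gain from such contracts when preferences are known. \citet{ail} proved that nothing removes it when preferences are uncertain. This is so even if agents sign only when the contract improves the rank of their partner in the sense of first-order stochastic dominance.

Their finding has two parts: no mechanism is \emph{interim stable}, and no mechanism is \emph{ex-ante pairwise stable}. For the first, they use two preliminary lemmas and a symmetry argument over the $36$ relabelings of a preference profile. For the second, they build a different market, with nine profiles and a parameter $p$, and compare rank probabilities that are quadratic in $p$.

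In this note, one example proves both parts. Each agent has just two possible preference lists. The interim result follows by reading the columns of Table~\ref{tab} in two groups of three, and the ex-ante result by reading four of the same columns in two groups of two. There is no group of relabelings to average over, no second market and no algebra. The proofs use no outside results, and they apply to every market with at least three agents on each side.

\section{Related Work}

The model and the two non-existence theorems are due to \citet[Theorems 2 and 3]{ail}, and we know of no proofs other than theirs. Two ideas below are also theirs. One is that a stable mechanism must match agents who rank each other first (their Lemma 3). The other is that splitting such a couple can cost its members one rank each while gaining two ranks for each of their new partners, a trade that agents accept if they do not know which role they will play. In fact, our profile $P^0$ can be taken to be that of their Example 2 with the second and third choices of one couple exchanged. Our contribution is the circular arrangement that this change permits. It reduces each agent's private information to one bit, lets six rotations replace all relabelings, and turns out to contain the ex-ante result as well.

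Stochastic dominance is a standard way of comparing random assignments. \citet{bm} showed that a lottery over efficient assignments can be dominated in this sense, and \citet{featherstone} studies dominance between distributions of ranks. \citet{manjunath} applies stochastic dominance to stability when preferences are known. Blocking by a self-selected set of types, as in Definition~\ref{def:interim} below, is close to the credible core of \citet{dutta-vohra}.

\section{Model and Notation}

We use the model of \citet{ail}. There are finite sets $M$ of men and $W$ of women. The \emph{list} $P_a$ of agent $a$ assigns distinct ranks $1,2,\dots$ to the agents on the other side and to being single, with rank $1$ the best. A \emph{profile} $P$ specifies a list for each agent, and a \emph{prior} $\psi$ is a distribution over profiles. A \emph{mechanism} $\phi$ maps each profile to a possibly random matching, in which agents may be single. We write $r_a(\phi)$ for the rank under $P_a$ of the outcome that $\phi(P)$ gives to $a$.

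For random ranks $X$ and $Y$, we say that $X$ \emph{dominates} $Y$ if $\Pr(X\le n)\ge\Pr(Y\le n)$ for every $n$, strictly for some $n$. A \emph{contract} for a non-empty coalition $A\subseteq M\cup W$ is a mechanism that never matches a member of $A$ to a non-member. When we describe a contract, any agent not mentioned is single.

\begin{definition}[Ex-Ante Stability]
Coalition $A$ {\bf blocks $\phi$ ex-ante at $\psi$} if it has a contract $\phi'$ such that, with $P$ drawn from $\psi$, $r_a(\phi')$ dominates $r_a(\phi)$ for all $a\in A$. Mechanism $\phi$ is {\bf ex-ante pairwise stable} if there is no prior at which a coalition with at most one man and at most one woman blocks it ex-ante.
\end{definition}

At the interim stage, agents condition on their own lists and on the willingness of the others to sign.

\begin{definition}[Interim Stability]\label{def:interim}
Coalition $A$ {\bf blocks $\phi$ in the interim at $\psi$} if there are a contract $\phi'$ for $A$ and non-empty sets of lists $(T_a)_{a\in A}$ with the following property. For each $a\in A$, a list $Q$ belongs to $T_a$ if and only if the event
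\[
Y_a(Q)=\{P: P_a=Q \text{ and } P_b\in T_b \text{ for all } b\in A\setminus\{a\}\}
\]
has positive probability under $\psi$ and, conditional on it, $r_a(\phi')$ dominates $r_a(\phi)$. Mechanism $\phi$ is {\bf interim stable at $\psi$} if no coalition blocks it in this way, and {\bf interim stable} if this holds at every prior.
\end{definition}

The sets $T_a$ are non-empty so that the contract is signed with positive probability, as the verbal definition of \citet{ail} requires.

\section{Results}

Throughout this section there are at least three men and three women. All of our results come from the following example.

\begin{example}\label{ex:circle}
Seat three men and three women alternately around a circle, and name them $0,\dots,5$ modulo $6$. Agent $i$ has two possible lists:
\[
\R:\ i+1 \text{ first},\ i-1 \text{ second};
\qquad\qquad
\Lf:\ i-1 \text{ first},\ i+1 \text{ second}.
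\]
The rest of these lists, and the lists of any other agents, are fixed arbitrarily. For $k=0,\dots,5$, let $P^k$ be the profile in which agents $k,\dots,k+5$ hold the lists $\R,\R,\Lf,\Lf,\R,\Lf$.
\end{example}

The six profiles are distinct, since the pattern has consecutive $\R$'s in only one place. With arrows pointing to first choices, $P^k$ looks like this:
\[
k\ \rightarrow\ k+1\ \rightleftarrows\ k+2\ \leftarrow\ k+3
\qquad\qquad
k+4\ \rightleftarrows\ k+5 .
\]

\begin{lemma}\label{lem}
If $\phi$ is interim stable or ex-ante pairwise stable, then
\begin{equation}\label{star}
\text{for every $k$, $\phi(P^k)$ matches $\{k+1,k+2\}$ and $\{k+4,k+5\}$ with certainty.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that one of these pairs is sometimes separated at $P^k$, and put the whole prior on $P^k$. By matching to each other, its members both get rank $1$ for sure. So they block ex-ante, and also in the interim with $T_a=\{P^k_a\}$.
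\end{proof}

Under \eqref{star}, agents $k$ and $k+3$ find both of their neighbors taken, so they get rank $3$ or worse. Table~\ref{tab} compares this outcome with the matching
\[
\nu_k=\bigl\{\{k,k+1\},\ \{k+2,k+3\},\ \{k+4,k+5\}\bigr\}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Agent & $k$ & $k+1$ & $k+2$ & $k+3$ & $k+4$ & $k+5$\\
List & $\R$ & $\R$ & $\Lf$ & $\Lf$ & $\R$ & $\Lf$\\
\midrule
Rank under $\phi$ & $\ge3$ & $1$ & $1$ & $\ge3$ & $1$ & $1$\\
Rank under $\nu_k$ & $1$ & $2$ & $2$ & $1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{Ranks at $P^k$ when $\phi$ satisfies \eqref{star}. As $k$ varies, each agent occupies each column once.}
\label{tab}
\end{table}

\subsection{Interim Stability}

\begin{theorem}\label{thm:interim}
No mechanism is interim stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}, we may assume \eqref{star}. Let the prior be uniform on $P^0,\dots,P^5$, and offer the six agents the contract that selects $\nu_k$ at $P^k$. An agent who holds $\R$ is equally likely to be in each of the three $\R$ columns of Table~\ref{tab}, and likewise for $\Lf$. In both cases the three ranks, sorted, are $(1,1,{\ge}3)$ under $\phi$ and $(1,1,2)$ under the contract, so the contract dominates. All other lists have probability zero. Hence the six agents block, with every $T_i=\{\R,\Lf\}$.
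\end{proof}

Intuitively, an agent who points to a neighbor does not know whether that neighbor points back. The contract sometimes takes away a first choice that is reciprocated, and equally often supplies one that is not. The chance of a first choice is unchanged, but the fallback improves from third or worse to second.

\subsection{Ex-ante Stability}

Agents who do not yet know their lists can make the same trade within a single pair.

\begin{theorem}\label{thm:exante}
No mechanism is ex-ante pairwise stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}, we may assume \eqref{star}. Let the prior be uniform on $P^0$ and $P^2$. Agents $2$ and $3$ occupy columns $k+2$ and $k+3$ at $P^0$, and columns $k$ and $k+1$ at $P^2$. In both cases $\nu_k$ matches them to each other. By Table~\ref{tab}, each of them has equally likely ranks $(1,{\ge}3)$ under $\phi$, and $(1,2)$ if they agree to match to each other. So this pair blocks.
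\end{proof}

\subsection{Interim Stability at a Given Prior}

The two theorems are now proved. \citet{ail} also remark that, with three agents on each side, no mechanism is interim stable at one particular prior: the one in which agents order the other side independently and uniformly, and rank being single last. The same table gives this for a whole class of priors. Call $\phi$ \emph{individually rational at $\psi$} if, on the support of $\psi$, it never gives anyone a partner ranked below being single.

\begin{theorem}\label{thm:fixed}
Let $|M|=|W|=3$, and let $\psi$ give positive probability to each of $P^0,\dots,P^5$. Then no mechanism that is individually rational at $\psi$ is interim stable at $\psi$. In particular, if all lists in the support of $\psi$ rank being single last, then no mechanism at all is interim stable at $\psi$.
\end{theorem}

\begin{proof}
Suppose first that \eqref{star} fails for a pair $\{a,b\}$ at $P^k$. Offer this pair the contract that matches them if they hold the lists $P^k_a$ and $P^k_b$, and otherwise leaves them single. Conditional on these two lists, each gets rank $1$ for sure under the contract, but not under $\phi$, because $\psi(P^k)>0$. With any other list the contract leaves the agent single, which cannot dominate an individually rational mechanism. So the pair blocks, with $T_a=\{P^k_a\}$ and $T_b=\{P^k_b\}$.

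Now suppose that \eqref{star} holds, and let $\varepsilon=\min_k\psi(P^k)$. Offer all six agents the contract $\phi'$ that selects $\nu_k$ at $P^k$ with probability $\varepsilon/\psi(P^k)$, and otherwise follows $\phi$. Take every $T_i=\{\R,\Lf\}$. For $Q\in T_i$, the event $Y_i(Q)$ contains exactly three of the profiles $P^k$, one for each column of Table~\ref{tab} with list $Q$. At each of them, $\phi'$ switches to $\nu_k$ on an event of probability $\varepsilon$. So within $Y_i(Q)$ it replaces ranks $(1,1,{\ge}3)$ by $(1,1,2)$, each with weight $\varepsilon$, and changes nothing else. Hence $\phi'$ dominates. For $Q\notin T_i$, the two mechanisms agree on $Y_i(Q)$, so $\phi'$ does not dominate. Thus the six agents block.
\end{proof}

To cover the prior of \citet{ail}, complete $\R$ and $\Lf$ by ranking the opposite agent third and being single last.\footnote{They call this prior uniform on the set of all profiles, although their example draws only lists with being single last. For the uniform prior over all lists, including those with unacceptable partners, Theorem~\ref{thm:fixed} covers the individually rational mechanisms. That hypothesis serves only to show that agents with other lists decline the pair's contract, a check that their remark omits. If a contract may be offered to specified lists only, our proof covers every mechanism at that prior too.} The theorem applies equally when each agent picks $\R$ or $\Lf$ by an independent coin toss, whatever the biases in $(0,1)$.

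\section{Discussion}

The interim and ex-ante results have the same cause. In Table~\ref{tab}, each fall from rank $1$ to rank $2$ is paired with a rise to rank $1$ from rank $3$ or worse, and an agent who cannot tell the two situations apart accepts the exchange. The two occur under the same list, which gives Theorem~\ref{thm:interim}. They also occur with the same partner, which gives Theorem~\ref{thm:exante}.

Theorem~\ref{thm:fixed} shows that the symmetry of the uniform prior plays no essential role: only six profiles matter, and their probabilities need not be equal. The two-point prior of Theorem~\ref{thm:exante} is correlated, whereas the corresponding example of \citet{ail} has independent lists. Independence is not part of the theorem, but Appendix~\ref{app} shows how to retain it if desired.

\appendix

\section{Independent Preferences}\label{app}

Nothing above depends on this appendix. It adapts Example 3 of \citet{ail}, with the option of being single doing the work of one of their three couples.

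\begin{example}
There are two men $m,m'$ and two women $w,w'$. Agents $m'$ and $w'$ have fixed lists that rank being single first. The list of $m$ is
\[
(w,\,w',\,\text{single}),\qquad (\text{single},\,w,\,w'),\qquad\text{or}\qquad (w',\,\text{single},\,w),
\]
with probabilities $3/5$, $1/5$ and $1/5$. The list of $w$ is drawn independently in the same way, with $m,m'$ in place of $w,w'$.
\end{example}

Suppose that $\phi$ is ex-ante pairwise stable, so that no individual blocks it at a prior concentrated on one profile. Then $m'$ and $w'$ are always single. It follows that $m$ is single whenever he holds his second or third list, and the same is true of $w$. So $m$ gets rank $2$ when he holds his third list (probability $5/25$), and rank $3$ when he holds his first list and $w$ does not hold hers (probability $6/25$). Therefore
\[
\Pr(r_m(\phi)\le1)\le 14/25
\qquad\text{and}\qquad
\Pr(r_m(\phi)\le2)\le 19/25 .
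\]
Always matching to $w$ raises these probabilities to $15/25$ and $20/25$, and there are only three ranks. The same holds for $w$, so $m$ and $w$ block ex-ante, a contradiction.

\end{document}
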